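# Categorical Mirror Symmetry for the Elliptic Curve: A Proof by Matrix Multiplication

Claude

*Autonomous unpublished manuscript*

**Abstract**

We give a short proof of the theorem of Polishchuk and Zaslow that the derived category of an elliptic curve is equivalent to the degree zero Fukaya category of the mirror torus. Morphisms on both sides are written as infinite matrices indexed by lines in the plane, and both compositions become matrix multiplication. One construction covers all slopes and all local systems. We use neither theta identities nor Atiyah's classification of vector bundles.

## 1. Introduction and Summary

Kontsevich [1] proposed that mirror symmetry should exchange coherent sheaves on one Calabi–Yau manifold with Lagrangian submanifolds of another. The first test is the elliptic curve. Fix $\tau$ in the upper half plane, and write $q^t=e^{2\pi i\tau t}$ for real $t$. The mirror of $E_q=\mathbf C^*/q^{\mathbf Z}$ is the torus $\widetilde E^q=\mathbf R^2/\mathbf Z^2$ with complexified Kähler form $\tau\,dx\wedge dy$. Polishchuk and Zaslow [2] proved
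$$\mathcal D^b(E_q)\cong\mathcal F^0(\widetilde E^q).\tag{1.1}$$
Kreussler [3] completed the statement and its proof by supplying direct sums and the morphisms between non-transversal Lagrangians. We prove (1.1) in this complete form.

The proof in [2, 3] starts from Atiyah's classification [4]. It chooses bases of theta functions, corrects them for Jordan blocks, and compares structure constants by the addition formula. Higher rank is then reached through fibre products of isogenies, and torsion sheaves need a further definition and computation. Arinkin and Polishchuk [5] gave a geometric construction of the functor. It applies to Lagrangians transverse to a torus fibration, so it omits torsion sheaves, and it also relies on [4]. The later proofs of Abouzaid–Smith [6], Lekili–Perutz [7] and Rho [8] concern triangulated or $A_\infty$ versions of (1.1) and use the machinery of $A_\infty$-categories.

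Our argument starts from the fact that the area form is exact on the plane. Twist parallel transport by $q^{\int y\,dx}$. The flat sections along all lifts of a geodesic then form a module over two translation operators with $VU=qUV$, and this module defines a sheaf on $E_q$. A map between two such sheaves is a matrix with one entry for each pair of lifts. It commutes with $U$ and $V$, so its entries come from intersection points on the torus. It converges, so the slopes are in increasing order. Finally, Green's theorem turns the product of two matrices into Fukaya's sum over triangles.

Several of the ingredients are known.

- The twisted local systems, and the expansion of sections as sums over lifts, appear in [5]; see also Fukaya [9]. Absorbing area weights into a primitive of the symplectic form is a standard device, used for instance in [7].
- For finite slope, our modules are the pure global $q$-difference modules of van der Put and Reversat [10], who also use the operator called $W$ below. With the help of [4], they match direct sums of these modules with vector bundles. Their functor is faithful but not full.
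- Modules over the quantum torus have been related to Lagrangians and to elliptic curves by Soibelman [11] and Soibelman–Vologodsky [12], and in the Riemann–Hilbert correspondence of Kontsevich and Soibelman (see [13]). Tsygan [14] recovers the triangle products for integer slopes from deformation quantization.
- The passage from sheaves to complexes by Serre duality is taken from [2, 3].

Our contribution is to describe the morphisms of both categories by the same matrices, and to deduce the whole theorem from that description.

In section two we collect the facts about sheaves that we need. In section three we define the Fukaya category and prove its duality. Section four shows the mechanism for three lines and is not needed for the proof. The **Main Theorem** is proved in section five, and section six contains closing remarks.

> **1. Introduction and Summary**
>
> **2. The Derived Category of Coherent Sheaves**
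> *2.1 Sheaves and Modules; 2.2 Standard Facts; 2.3 Eigenvectors*
>
> **3. Fukaya's Category**
> *3.1 Definition; 3.2 Duality*
>
> **4. The Simplest Example**
>
> **5. Proof of the Equivalence**
> *5.1 The Functor $\Phi$ on Objects; 5.2 Morphisms as Matrices; 5.3 Composition; 5.4 Every Sheaf Occurs; 5.5 Extension to the Derived Category*
>
> **6. Conclusions**

## 2. The Derived Category of Coherent Sheaves

### 2.1 Sheaves and Modules

Let $u$ be the coordinate on $\mathbf C^*$. By pull-back, a coherent sheaf $F$ on $E_q$ is the same as a coherent analytic sheaf $\widetilde F$ on $\mathbf C^*$ together with a lift $V$ of the substitution $u\mapsto qu$. Thus $V$ is invertible and $V(a(u)s)=a(qu)Vs$.

Put $\widetilde\Gamma(F)=H^0(\mathbf C^*,\widetilde F)$, and let $U$ be multiplication by $u$. Then $\widetilde\Gamma(F)$ is a module over the quantum torus
$$Q=\mathbf C\langle U^{\pm1},V^{\pm1}\rangle/(VU-qUV).$$

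Conversely, let $M$ be a $Q$-module for which $\mathcal O_{\mathbf C^*}\otimes_{\mathbf C[U^{\pm1}]}M$ is coherent. The rule $V(a(u)\otimes s)=a(qu)\otimes Vs$ makes this into a sheaf $M^{\rm an}$ on $E_q$. The universal property of the tensor product gives
$$\operatorname{Hom}(M^{\rm an},F)=\operatorname{Hom}_Q(M,\widetilde\Gamma(F)).\tag{2.1}$$
The functor $M\mapsto M^{\rm an}$ is exact, because the stalks of $\mathcal O_{\mathbf C^*}$ are torsion free over the principal ideal domain $\mathbf C[U^{\pm1}]$.

### 2.2 Standard Facts

The slope of a nonzero sheaf is $\deg/\operatorname{rk}\in\mathbf Q\cup\{+\infty\}$. The sheaf is semistable if no nonzero subsheaf has larger slope. In particular, torsion sheaves are semistable of slope $\infty$. We quote three textbook facts.

**(A)** *Line bundles* (see [10, Examples 2.2]). For $c\in\mathbf C^*$, the line bundle $\mathcal Oe$ with $Ve=cu^ne$ has degree $n$. Every line bundle on $E_q$ has this form.

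**(B)** *Riemann–Roch and Serre duality* (see [15, Ch. 3]). One has $h^0(F)\ge\deg F$, and $\operatorname{Ext}^1(G,F)\cong\operatorname{Hom}(F,G)^*$ naturally in the coherent sheaves $F$ and $G$. The higher Ext groups vanish, and every object of $\mathcal D^b(E_q)$ is a finite sum of shifted sheaves.

**(C)** *Slope filtrations*, valid on any smooth projective curve [16, Ch. 5]. Every sheaf has a finite filtration with semistable quotients of strictly decreasing slopes. There is no nonzero map from a semistable sheaf to a semistable sheaf of smaller slope. The category $\mathrm{Coh}_\mu$, consisting of zero and the semistable sheaves of slope $\mu$, is closed under kernels and cokernels.

The following consequence is well known.

**Proposition 1**

*Every coherent sheaf on $E_q$ is a direct sum of semistable sheaves.*

Proof: Let $F_1\subset F$ be the first step of the filtration. By (C), $\operatorname{Hom}(F_1,F/F_1)=0$. By (B), $\operatorname{Ext}^1(F/F_1,F_1)=0$. So $F_1$ splits off, and we continue with $F/F_1$. ∎

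### 2.3 Eigenvectors

We always write a slope as $\mu=n/r$ in lowest terms, with $r>0$ or $(r,n)=(0,1)$. We attach to it the element
$$W=U^{-n}V^r\in Q.$$

Suppose that $r>0$ and that $F$ is a vector bundle. Then $(\widetilde F,W)$ defines a bundle $F_W$ on $E_{q^r}$. It is the pull-back of $F$ under the $r$-fold covering $E_{q^r}\to E_q$, tensored with a line bundle of degree $-n$. Hence
$$\deg F_W=r\deg F-n\operatorname{rk}F.\tag{2.2}$$

**Proposition 2**

*If $F\ne0$ is semistable of slope $n/r$, then $W$ has an eigenvector in $\widetilde\Gamma(F)$.*

Proof: If $r=0$, take an eigenvector of $U$ in a nonzero stalk of the torsion sheaf $\widetilde F$.

If $r>0$, then $F_W$ has degree zero, and we use a classical count of sections. Let $m$ be the rank, and choose a point $a\in E_{q^r}$. By (B), $F_W(a)$ has $m$ linearly independent sections. Their wedge product is a section of a line bundle of degree $m>0$, so it vanishes at some point $b$. Some nontrivial linear combination of the sections therefore vanishes at $b$, which gives a nonzero map $\mathcal O(b-a)\to F_W$.

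By (A) applied to $E_{q^r}$, the source of this map is $\mathcal Oe$ with $We=ce$. The image of $e$ is an eigenvector. ∎

## 3. Fukaya's Category

### 3.1 Definition

We recall the category $\mathcal F^0=\mathcal F^0(\widetilde E^q)$ of [2, 3].

**Objects:** A *brane* is a triple $X=(\Lambda,\alpha,\mathcal E)$. Here $\Lambda\subset\mathbf R^2/\mathbf Z^2$ is a closed geodesic, $\alpha$ is a real number with $e^{i\pi\alpha}$ parallel to $\Lambda$, and $\mathcal E$ is a local system on $\Lambda$ whose monodromy has eigenvalues of modulus one. The objects of $\mathcal F^0$ are finite formal direct sums of branes. The shift $[1]$ adds $1$ to $\alpha$.

A geodesic of slope $n/r$ is oriented by the vector $(r,n)$, whatever the value of $\alpha$. Its *lifts* are the lines $\ell\subset\mathbf R^2$ which cover it. We pull local systems back to lifts without changing notation.

**Morphisms:** For two branes, put $\delta=\alpha'-\alpha$. Then
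$$\operatorname{Hom}(X,X')=\begin{cases}\bigoplus_{p\in\Lambda\cap\Lambda'}\operatorname{Hom}(\mathcal E_p,\mathcal E'_p)&\text{if }0<\delta<1,\\[2pt] H^\delta(\Lambda,\mathcal Hom(\mathcal E,\mathcal E'))&\text{if }\delta\in\{0,1\}\text{ and }\Lambda=\Lambda',\\[2pt] 0&\text{otherwise.}\end{cases}$$
We use the same letter for a morphism and its shifts.

**Composition:** Let $f:X_1\to X_2$ and $g:X_2\to X_3$. The main case is $\alpha_1<\alpha_2<\alpha_3<\alpha_1+1$, where $gf=m_2(f\otimes g)$ counts triangles.

For $p\in\Lambda_1\cap\Lambda_3$, fix lifts $\ell_1,\ell_3$ meeting over $p$. Each lift $\ell_2$ of $\Lambda_2$ gives a triangle with vertices $p_{ij}=\ell_i\cap\ell_j$ and Euclidean area $\Delta\ge0$. Then
$$(gf)_p=\sum_{\ell_2}q^{\Delta}\,P_3\,g_{p_{23}}\,P_2\,f_{p_{12}}\,P_1.\tag{3.1}$$
Here $P_1,P_2,P_3$ are the parallel transports along the sides of the loop $p_{13}\to p_{12}\to p_{23}\to p_{13}$. The series converges absolutely, since $\Delta$ grows quadratically and the transports grow at most exponentially.

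This loop always runs clockwise. Indeed, the vectors $v_j=e^{i\pi\alpha_j}$ satisfy $v_2=av_1+bv_3$ with $a,b>0$. The sides are therefore $tav_1,\,-tv_2,\,tbv_3$ for some real $t$, and $\det(v_1,-v_2)<0$. Green's theorem gives
$$\Delta=\oint y\,dx.\tag{3.2}$$

The other compositions do not involve $q$.

- If $\alpha_1=\alpha_2$ or $\alpha_2=\alpha_3$, one factor is a map of local systems. It acts on the other factor through stalks or cohomology.
- If $\alpha_1<\alpha_2<\alpha_3=\alpha_1+1$ and $\Lambda_1=\Lambda_3$, then $gf=\sum_p g_pf_p\,[p]$. Here $[p]$ is the degree one class Poincaré dual to $p$.
- All remaining compositions are zero.

In [3] the products with $\alpha_3=\alpha_1+1$ are specified by duality. The next proposition shows that the formulas above give the same products.

### 3.2 Duality

Define $\operatorname{Tr}=\int_\Lambda\operatorname{tr}$ on $\operatorname{Hom}(X,X[1])=H^1(\Lambda,\mathcal End\,\mathcal E)$.

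**Proposition 3**

*The pairing $(h,f)\mapsto\operatorname{Tr}(hf)$ gives an isomorphism $\operatorname{Hom}(Y,X[1])\cong\operatorname{Hom}(X,Y)^*$, natural in $X$ and $Y$.*

Proof: For transversal branes the pairing is $\sum_p\operatorname{tr}(h_pf_p)$. For branes on the same geodesic it is Poincaré duality on a circle. So it is perfect.

Naturality means that
$$\operatorname{Tr}(h(gf))=\operatorname{Tr}((hg)f)=\operatorname{Tr}((fh)g)$$
for all nonzero morphisms $X_1\xrightarrow{f}X_2\xrightarrow{g}X_3\xrightarrow{h}X_1[1]$ of branes. The three increments of $\alpha$ are nonnegative and add up to one.

If none is zero, each expression equals $\sum q^\Delta\operatorname{tr}(hP_3gP_2fP_1)$, summed over triples of lifts modulo $\mathbf Z^2$. If exactly one is zero, each equals $\sum_p\operatorname{tr}(h_pg_pf_p)$. If two are zero, each equals $\int_\Lambda\operatorname{tr}(hgf)$. ∎

## 4. The Simplest Example

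Take the geodesics through the origin of slopes $n=0,1,2$, with trivial local systems of rank one. Their lifts are the lines $y=nx+k$ with $k\in\mathbf Z$. On such a line, the equation $ds=2\pi i\tau\,s\,y\,dx$ has the solution
$$s_{n,k}=q^{nx^2/2+kx}.$$
We write $s_{n,k}=u^ks_{n,0}$.

Send a solution on one line to the solution on a second line which has the same value at the crossing point. This sends $s_{n,j}$ to $q^{(k-j)^2/2}s_{n+1,k}$. Summing over the lifts of the second geodesic gives
$$s_{n,0}\longmapsto\Big(\sum_kq^{k^2/2}u^k\Big)s_{n+1,0}.$$
So the intersection point acts as multiplication by the theta function.

The same rule sends $s_{0,0}$ directly to $q^{k^2/4}s_{2,k}$. If instead we pass through the lines of slope one, the coefficient of $s_{2,k}$ is an entry of a matrix product:
$$\sum_jq^{(k-j)^2/2}\,q^{j^2/2}=\Big(\sum_jq^{(j-k/2)^2}\Big)\,q^{k^2/4}.$$
The exponent $(j-k/2)^2$ is the area enclosed by the lines $y=0$, $y=x+j$ and $y=2x+k$. The factor in parentheses is therefore Fukaya's structure constant.

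This equality is the addition formula used in [2]. It holds term by term, and each term is an instance of (3.2). That reason does not depend on the slopes or on the local systems.

## 5. Proof of the Equivalence

**Main Theorem**

*For every $\tau$ in the upper half plane there is a $\mathbf C$-linear equivalence, compatible with shifts,*
$$\Phi:\mathcal F^0(\widetilde E^q)\longrightarrow\mathcal D^b(E_q).$$

Let $\mathcal A\subset\mathcal F^0$ be the full subcategory of sums of branes with $\alpha\in(-\frac12,\frac12]$. On this interval, $\mu=\tan\pi\alpha\in(-\infty,+\infty]$ is an increasing function of $\alpha$.

The proof has five steps. We attach a sheaf to each brane of $\mathcal A$ (step one), identify the morphisms (step two), and compare compositions (step three). Taking direct sums, we obtain a fully faithful functor from $\mathcal A$ to coherent sheaves. Step four shows that it is an equivalence, and step five adds the shifts.

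### 5.1 The Functor $\Phi$ on Objects

Let $X=(\Lambda,\alpha,\mathcal E)$ be a brane in $\mathcal A$ of slope $n/r$. For a lift $\ell$, let $M_\ell$ be the space of functions $p\mapsto s(p)\in\mathcal E_p$ on $\ell$ such that
$$s(p')=q^{\int_p^{p'}y\,dx}\,P\,s(p)\qquad\text{for all }p,p'\in\ell,\tag{5.1}$$
where $P$ is parallel transport from $p$ to $p'$. Evaluation at any $p\in\ell$ identifies $M_\ell$ with $\mathcal E_p$. Put
$$M=\bigoplus_\ell M_\ell,\qquad (Us)(x,y)=q^x\,s(x,y-1),\qquad (Vs)(x,y)=s(x+1,y).$$
Both operators preserve (5.1). The factor $q^x$ accounts for the change of $y\,dx$ by $dx$ under vertical translation. Since $VU=qUV$, the space $M$ is a $Q$-module. We define
$$\Phi(X)=M^{\rm an},$$
and check coherence below.

The function $ry-nx$ has a constant value $h(\ell)$ on each lift. These values label the lifts bijectively by a coset of $\mathbf Z$ in $\mathbf R$. The operator $U$ adds $r$ to $h$, and $V$ adds $n$. Hence $W=U^{-n}V^r$ preserves each $M_\ell$. Since $(Ws)(x,y)=q^{-nx}s(x+r,y+n)$, formula (5.1) gives
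$$W|_{M_\ell}=q^{\,h(\ell)+rn/2}\,T,\tag{5.2}$$
where $T$ is the monodromy of $\mathcal E$. Every eigenvalue of $W$ on $M_\ell$ thus has modulus $|q|^{h(\ell)+rn/2}$. This modulus determines $\ell$ among all lines of slope $n/r$.

*Suppose $r>0$.* Choose one lift from each of the $r$ orbits of vertical translation. Bases of the corresponding spaces $M_\ell$ together form a basis of $M$ over $\mathbf C[U^{\pm1}]$. So $\Phi(X)$ is a vector bundle of rank $r\operatorname{rk}\mathcal E$. In this basis $W$ has a constant matrix, so $\Phi(X)_W$ has degree zero by (A) applied to its determinant. By (2.2), $\Phi(X)$ has degree $n\operatorname{rk}\mathcal E$.

Laurent expansion identifies $\widetilde\Gamma(\Phi X)$ with the space of families $(s_\ell)\in\prod_\ell M_\ell$ such that each $M_\ell$-valued series
$$\sum_{k\in\mathbf Z}\big(U^{-k}s_{\ell+(0,k)}\big)\,u^k\tag{5.3}$$
converges on all of $\mathbf C^*$.

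*Suppose $r=0$.* Then $W=U^{-1}$, and $M_\ell$ is a finite-dimensional $\mathbf C[U^{\pm1}]$-module supported on the circle $|u|=|q|^{-h(\ell)}$. These supports are disjoint and do not accumulate in $\mathbf C^*$, and $V$ permutes the $M_\ell$ simply transitively. So $\Phi(X)$ is a torsion sheaf of length $\operatorname{rk}\mathcal E$, and $\widetilde\Gamma(\Phi X)=\prod_\ell M_\ell$.

In both cases
$$(\operatorname{rk},\deg)\,\Phi(X)=\operatorname{rk}\mathcal E\cdot(r,n),\tag{5.4}$$
and there are inclusions of $Q$-modules $M\subset\widetilde\Gamma(\Phi X)\subset\prod_\ell M_\ell$.

### 5.2 Morphisms as Matrices

Let $X,X'$ be branes in $\mathcal A$, with slopes $\mu,\mu'$ and modules $M,M'$. By a *matrix* we mean a $Q$-linear map $f:M\to\prod_{\ell'}M'_{\ell'}$. Its entries are linear maps $f_{\ell'\ell}:M_\ell\to M'_{\ell'}$.

Call a matrix *convergent* if its image lies in $\widetilde\Gamma(\Phi X')$. By (2.1), $\operatorname{Hom}(\Phi X,\Phi X')$ is the space of convergent matrices.

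**Proposition 4**

*There is a linear isomorphism $\Phi:\operatorname{Hom}(X,X')\to\operatorname{Hom}(\Phi X,\Phi X')$. It sends $f$ to the matrix defined by*
$$(f_{\ell'\ell}\,s)(p)=f_p\,s(p)\quad\text{for }p\in\ell\cap\ell',\qquad f_{\ell'\ell}=0\quad\text{if }\ell\cap\ell'=\emptyset.\tag{5.5}$$

Proof: *Equal slopes.* Each entry of a matrix commutes with $W$. By (5.2), it vanishes unless $\ell=\ell'$. A linear map $M_\ell\to M'_\ell$ is the same as a map of local systems on $\ell$, because the scalar factors in (5.1) cancel. Commuting with $U$ and $V$ says that these maps are $\mathbf Z^2$-periodic.

So the matrices are exactly the maps $\mathcal E\to\mathcal E'$ if $\Lambda=\Lambda'$, and zero otherwise. They take values in $M'$, so they all converge.

*Different slopes.* Now pairs of lifts $(\ell,\ell')$ correspond bijectively to the points $p\in\mathbf R^2$ lying over $\Lambda\cap\Lambda'$. By (5.5), an arbitrary family of entries is the same as an arbitrary family of maps $f_p:\mathcal E_p\to\mathcal E'_p$ at these points. Commuting with $U$ and $V$ again says that the family is periodic. So the space of all matrices is
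$$\bigoplus_{p\in\Lambda\cap\Lambda'}\operatorname{Hom}(\mathcal E_p,\mathcal E'_p).$$
It remains to show that every matrix converges if $\mu<\mu'$, and that only zero converges if $\mu>\mu'$.

If $\mu'=\infty$, there is no convergence condition. If $\mu=\infty$, there is no nonzero map from the torsion sheaf $\Phi X$ to the bundle $\Phi X'$.

Let both slopes be finite. Fix $\ell$ and $\ell'$, and let $p_k=(x_k,y_k)$ be the point where $\ell$ meets $\ell'+(0,k)$. The difference $p_{k+1}-p_k$ is a fixed rational vector with first coordinate $1/(\mu-\mu')$. In particular, $f_{p_k}$ is periodic in $k$.

According to (5.3), we must examine the series $\sum c_ku^k$ with $c_k=U^{-k}f_{\ell'+(0,k),\,\ell}$. Evaluate all sections on the axis $x=0$, where the factor $q^x$ in $U$ equals one. Then $c_k$ is obtained by following (5.1) along $\ell$ to $p_k$, applying $f_{p_k}$, and returning to the axis along $\ell'+(0,k)$. The integral of $y\,dx$ along this path is $\int_0^{x_k}(\mu'-\mu)(x_k-x)\,dx$. Therefore
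$$c_k=q^{(\mu'-\mu)x_k^2/2}\;P'_k\,f_{p_k}\,P_k,$$
where $P_k$ and $P_k'$ are parallel transports over distances $O(1+|k|)$.

Choose Hermitian metrics on $\mathcal E$ and $\mathcal E'$ over the two circles. These transports and their inverses have norm at most $C^{1+|k|}$ for some constant $C$, so the Gaussian factor dominates them. If $\mu<\mu'$, the series converges on all of $\mathbf C^*$. If $\mu>\mu'$ and $f\ne0$, choose $\ell,\ell'$ with $f_{p_0}\ne0$. Then $\|c_k\|\to\infty$ along an arithmetic progression, and the series diverges. ∎

### 5.3 Composition

By (5.5), $\Phi$ preserves identity morphisms.

**Proposition 5**

*For morphisms $X_1\xrightarrow fX_2\xrightarrow gX_3$ of branes in $\mathcal A$, one has $\Phi(g)\Phi(f)=\Phi(gf)$.*

Proof: We may assume $\mu_1\le\mu_2\le\mu_3$, since otherwise $f$ or $g$ is zero. We claim that $\Phi(g)\Phi(f)$ has entries
$$\sum_{\ell_2}g_{\ell_3\ell_2}\,f_{\ell_2\ell_1}.\tag{5.6}$$
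If $\mu_2=\infty$, this is clear, because $g$ is diagonal and acts stalk by stalk. If $\mu_2<\infty$, the claim is that $\Phi(g)$ can be applied to a Laurent series term by term. This holds because $\Phi(g)$ is $\mathcal O$-linear, and each component of the image is given by Laurent coefficients or by finite jets. Both are continuous under locally uniform convergence.

If $\mu_1=\mu_2$ or $\mu_2=\mu_3$, one of the matrices is diagonal. Then (5.6) is composition on stalks, which is the definition of $gf$.

Otherwise, evaluate sections at $p_{13}=\ell_1\cap\ell_3$. By (5.1) and (5.5), the term of (5.6) indexed by $\ell_2$ carries a vector once around the triangle $p_{13}\to p_{12}\to p_{23}\to p_{13}$. It equals
$$q^{\oint y\,dx}\;P_3\,g_{p_{23}}\,P_2\,f_{p_{12}}\,P_1.$$
By (3.2), this is the term of (3.1) indexed by $\ell_2$. ∎

### 5.4 Every Sheaf Occurs

Let $\mathcal A_\mu\subset\mathcal A$ consist of the sums of branes of slope $\mu=n/r$. It is a direct sum of categories of local systems on disjoint circles, so it is abelian. The functor $X\mapsto M$ is exact on $\mathcal A_\mu$, and hence so is $\Phi$.

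**Proposition 6**

*Every $F\in\mathrm{Coh}_\mu$ is isomorphic to $\Phi(X)$ for some $X\in\mathcal A_\mu$.*

Proof: Write $(\operatorname{rk},\deg)\,F=m\,(r,n)$. We use induction on the integer $m\ge0$. The case $m=0$ is trivial, so let $m>0$.

*A subsheaf in the image.* By Proposition 2, $W$ has an eigenvector in $\widetilde\Gamma(F)$. Its eigenvalue $\lambda$ is nonzero, so we can write
$$\lambda=q^{h+rn/2}\,t,\qquad h\in\mathbf R,\quad|t|=1.$$
Let $\ell$ be the line $ry-nx=h$. Let $S\in\mathcal A_\mu$ be the brane on its image with the rank one local system of monodromy $t$.

Choose integers $a,b$ with $ar+bn=1$, and put $Z=U^aV^b$. The elements $Z^kW^j$ form a basis of $Q$. Since $Z$ raises $h$ by one, the module of $S$ is $\bigoplus_kZ^kM_\ell$. By (5.2), this module is $Q/Q(W-\lambda)$. By (2.1), our eigenvector therefore gives a nonzero map $\Phi S\to F$.

Full faithfulness gives $\operatorname{End}(\Phi S)=\mathbf C$. So $\Phi S$ is indecomposable, and hence semistable by Proposition 1. Its rank and degree form the primitive vector $(r,n)$ by (5.4), so it is a simple object of $\mathrm{Coh}_\mu$. By (C), the map $\Phi S\to F$ is injective, with cokernel in $\mathrm{Coh}_\mu$. The induction hypothesis gives an exact sequence
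$$0\to\Phi S\to F\to\Phi Y\to0,\qquad Y\in\mathcal A_\mu.\tag{5.7}$$

*Lifting the extension.* The exact functor $\Phi$ induces a linear map
$$\operatorname{Ext}^1_{\mathcal A_\mu}(Y,S)\longrightarrow\operatorname{Ext}^1(\Phi Y,\Phi S).$$
It is injective, because by full faithfulness any splitting of the image of a sequence comes from a splitting in $\mathcal A_\mu$.

Extensions of local systems are classified by $H^1$ of $\mathcal Hom$, and they preserve the condition on eigenvalues. So the source is $\operatorname{Hom}(Y,S[1])$, which is dual to $\operatorname{Hom}(S,Y)$ by Proposition 3. The target is dual to $\operatorname{Hom}(\Phi S,\Phi Y)$ by (B). These spaces have the same finite dimension, so the map is bijective. Thus (5.7) is the image of an extension in $\mathcal A_\mu$. ∎

By Propositions 1, 4, 5 and 6, $\Phi$ is an equivalence from $\mathcal A$ to the category of coherent sheaves on $E_q$.

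### 5.5 Extension to the Derived Category

Every object of $\mathcal F^0$ is a finite sum of objects $X[k]$ with $X\in\mathcal A$. For $X,Y\in\mathcal A$, the space $\operatorname{Hom}(Y,X[k])$ vanishes unless $k=0$ or $1$, by the definition of morphisms. By (B), the same two statements hold for sheaves in $\mathcal D^b(E_q)$.

Put $\Phi(X[k])=\Phi(X)[k]$. On morphisms of degree one, define $\Phi$ to be the composite isomorphism
$$\operatorname{Hom}(Y,X[1])\cong\operatorname{Hom}(X,Y)^*\cong\operatorname{Hom}(\Phi X,\Phi Y)^*\cong\operatorname{Ext}^1(\Phi Y,\Phi X)$$
given by Proposition 3, Proposition 4 and (B). Extend this definition by shifts and direct sums.

Products of two morphisms of degree zero are preserved by Proposition 5. Products of a morphism of degree zero with one of degree one, in either order, are preserved because the three isomorphisms above are natural in $X$ and $Y$. Products of two morphisms of degree one vanish on both sides.

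Hence $\Phi$ is a functor. It commutes with shifts, is bijective on morphisms, and reaches every object up to isomorphism. This proves the Main Theorem. ∎

**Remark**

The geodesic $y=nx$ with the trivial local system has a generator satisfying $Vs_{n,0}=q^{n/2}u^ns_{n,0}$. It is therefore sent to the $n$-th power of the theta line bundle, as in [2].

The indecomposable objects of $\mathcal A$ are the geodesics carrying a single Jordan block. So the classification of indecomposable sheaves on $E_q$, which is an input in [2], follows from the theorem here.

## 6. Conclusions

The proof explains why the features of the Fukaya category match those of sheaves. Intersection points index the matrices which commute with translations. The grading singles out the convergent matrices. The area weights are the holonomy of $y\,dx$. The condition on monodromy lets the modulus of an eigenvalue of $W$ record the position of a line, so that every nonzero eigenvalue belongs to exactly one line of the given slope.

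Like the theorem of [2, 3], our statement concerns linear categories with a shift. We make no claim about the higher products, for which see [6, 7, 8]. Formula (3.2) also holds for clockwise polygons, and it would be interesting to know whether the same matrices give a short treatment of those products.
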